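\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,left=23mm,right=23mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,esint,dsfont}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\1}{\mathds{1}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
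\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Sharp kernel conditions for nonlocal exchange energies]{Sharp kernel conditions for the homogenization of nonlocal exchange energies in micromagnetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We characterize the concentrating kernels for which nonlocal micromagnetic energies, with symmetric and antisymmetric exchange, are equi-coercive and homogenize for all periodic coefficients. Two conditions are necessary and sufficient: the Fourier symbol of the symmetric kernel has to diverge at high frequencies, and the two kernels have to satisfy one translation-invariant inequality. No symmetry, pointwise bound or scaling structure is imposed on the kernels, and their range need not be related to the period. For convolution kernels this removes the coercivity hypothesis from a theorem of Giorgio, Happ and Sch\"onberger, replaces their compatibility hypothesis by the optimal one, and gives cell formulas for all ratios between range and period. The main step is a boundary-layer estimate on Lipschitz domains that is uniform in the kernels.
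\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\Om\subset\R^3$ be a bounded Lipschitz domain and let $\Om_h:=\Om\cap(\Om-h)$. For a magnetization $m\in L^2(\Om;\S^2)$ we consider the exchange energies $\Ecal_j:=\Fcal_j+\Hcal_j$, where
\begin{align}
\begin{split}\label{eq:energies}
\Fcal_j(m)&:=\int_{\R^3}\int_{\Om_h}a_j(x,h)\,\rho_j(h)\,\frac{|m(x+h)-m(x)|^2}{|h|^2}\dd x\dd h,\\
\Hcal_j(m)&:=\int_{\R^3}\int_{\Om_h}\kappa_j(x,h)\,\nu_j(h)\cdot\frac{m(x+h)\times m(x)}{|h|}\dd x\dd h.
\end{split}
\end{align}
The kernels $\rho_j,\nu_j$ concentrate at the origin, and the coefficients $a_j,\kappa_j$ are periodic in $x$ with period $\eps_j\to0$. The model case is that of convolution kernels of range $\delta_j\to0$,
\begin{equation}\label{eq:model}
\begin{aligned}
\rho_j&=\delta_j^{-3}\rho(\cdot/\delta_j),&\qquad a_j(x,h)&=a\big(x/\eps_j,(x+h)/\eps_j\big),\\
\nu_j&=\delta_j^{-3}\nu(\cdot/\delta_j),&\qquad \kappa_j(x,h)&=\kappa\big(x/\eps_j,(x+h)/\eps_j\big).
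\end{aligned}
\end{equation}
Giorgio, Happ and Sch\"onberger \cite[Theorem~5.1 and Remark~5.2]{GHS25} computed the $\Gamma$-limit in this case under the three restrictions
\begin{equation}\label{eq:GHS}
\frac{\delta_j}{\eps_j}\to\lambda\in(0,\infty),\qquad \essinf_{|\xi|<r}\frac{\rho(\xi)}{|\xi|^2}>0\ \text{ for some }r>0,\qquad \frac{\nu}{\rho^{1/2}}\in L^2(\R^3;\R^3).
\end{equation}

Our aim is to find the exact hypotheses. They involve the symbol
\[
\psi_\rho(k):=\int_{\R^3}\rho(h)\frac{|e^{\ii k\cdot h}-1|^2}{|h|^2}\dd h
\]
and the least constant $K=K(\rho,\nu)\in[0,\infty]$ such that, with $D_hu:=(u(\cdot+h)-u)/|h|$,
\begin{equation}\label{eq:K}
\int_{\R^3}|\nu(h)|\,\norm{D_hu}_{L^2}\dd h\le K\Big(\norm{u}_{L^2}^2+\int_{\R^3}\rho(h)\norm{D_hu}_{L^2}^2\dd h\Big)^{1/2}\quad\text{for all }u\in L^2(\R^3).
\end{equation}
Our main result, Theorem~\ref{th:main} together with Theorem~\ref{th:compact}, states that the energies \eqref{eq:energies} are equi-coercive and homogenize for every choice of periods and coefficients \emph{if and only if}
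\[
\lim_{R\to\infty}\liminf_{j\to\infty}\inf_{|k|\ge R}\psi_{\rho_j}(k)=\infty\qquad\text{and}\qquad\limsup_{j\to\infty}K(\rho_j,\nu_j)<\infty .
\]
Under these conditions $\Ecal_j$ $\Gamma$-converges exactly when its tangential cell densities $f_j$ converge, which always happens along a subsequence. The limit is then $\int_\Om\lim_jf_j(m,\nabla m)\dd x$.

In the case \eqref{eq:model} the first condition holds for every $\rho\neq0$, and the second reduces to $K(\rho,\nu)<\infty$. Theorem~\ref{th:conv} identifies the limit for all $\lambda\in[0,\infty]$, provided for $\lambda=0$ that the coefficients have limits on the diagonal. It also shows that the conclusion of \cite[Theorem~5.1]{GHS25} holds for all coefficients admitted there if and only if $K(\rho,\nu)<\infty$. For example, if $\nu$ is bounded near the origin, then neither kernel hypothesis in \eqref{eq:GHS} is needed, and $\rho$ and $\nu$ may have disjoint supports.

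\subsection*{Outline}
After a review of earlier work, Section~\ref{sec:setting} lists the assumptions. Section~\ref{sec:prelim} treats the constant $K$ and the cell problems. The boundary-layer estimate and the compactness theorem are in Section~\ref{sec:compact}. The main theorem is proved in Section~\ref{sec:gamma} and applied to convolution kernels in Section~\ref{sec:conv}. Appendix~\ref{app} contains computations on kernels, including explicit criteria for $K<\infty$.

\subsection{State of the art and contributions}

\subsection*{Localization of exchange energies}
The nonlocal-to-local limit of the symmetric term is due to Bourgain, Brezis and Mironescu \cite{BBM01} and to Ponce \cite{Pon04,Pon04b}. Sharp kernel conditions for it, without oscillating coefficients, are found in \cite{DDP23,GeS25}. Davoli, Di Fratta and Giorgio \cite{DDG24} added the antisymmetric term, whose limit is the Dzyaloshinskii--Moriya interaction. They allow general families of kernels, but take constant coefficients and assume $|\nu_j|\le C\rho_j$ and a radial lower bound on $\rho_j$.

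\subsection*{Homogenization of nonlocal energies}
For unconstrained convolution energies with $\delta_j=\eps_j$ we refer to \cite{AAB23}. Brusca \cite{Bru25} studied all ratios $\lambda\in[0,\infty]$ for unconstrained convex integrands and kernels bounded below on a ball. For $\lambda=\infty$ he identifies the limit under a symmetry or a non-integrability hypothesis, and otherwise obtains a lower bound. Theorem~\ref{th:conv} gives the limit also in this remaining case, for quadratic integrands. Fractional kernels, which act on many scales at once, are treated in \cite{BMS26,BMPS26,FBS26}. None of these works involves a constraint or an antisymmetric term. For local energies the tangential cell formula goes back to \cite{BaMi10}, and its micromagnetic versions to \cite{AlDF15,DaD20}.

\subsection*{Contributions of this paper}
In \cite{DDG24,GHS25} the antisymmetric integrand is absorbed into the symmetric one by Young's inequality, separately for each pair of points. This is impossible under \eqref{eq:K}, since a pair coupled by $\nu$ may be linked by $\rho$ only through a long chain of points, and such a chain may leave $\Om$. The main new result is Proposition~\ref{prop:boundary}. It shows that the whole-space inequality \eqref{eq:K} nevertheless prevents the antisymmetric energy from concentrating at $\partial\Om$. Its proof uses no extension operator. It rests on a windowed Fourier transform with corrected frequencies, in the spirit of the reassignment method of signal analysis \cite{AuF95}.

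Since there is no distinguished microscopic scale, we do not use two-scale convergence. The lower bound adapts the classical method of divergence-free test fields (see \cite{JKO94}). For the upper bound we project a corrected map onto the sphere, as in \cite{AlDF15,DaD20,GHS25}, after a truncation.

\subsection*{Notation}
We write $Q:=(0,1)^3$, $B_r$ for the ball of radius $r$ about the origin, $\hat h:=h/|h|$, $\Delta_hu:=u(\cdot+h)-u$ and $\Om^t:=\{x\in\Om:\dist(x,\partial\Om)<t\}$. Integrals without a domain are over $\R^3$, and $\mathsf F$ is the unitary Fourier transform. For $U=\Om$ or $U=\R^3$ we set
\[
[u]_{\rho,U}^2:=\int\rho(h)\norm{D_hu}^2_{L^2(U\cap(U-h))}\dd h .
\]
If $v$ is periodic, $\fint v$ is its mean, $\norm{v}_\#^2:=\fint|v|^2$, and $[v]_{\rho,\#}^2:=\int\rho(h)\norm{D_hv}_\#^2\dd h$. The set $\mathbf T\S^2$ consists of the pairs $(s,A)\in\S^2\times\R^{3\times3}$ such that the columns of $A$ lie in $T_s\S^2$. Constants $c,C>0$ may vary between occurrences and never depend on $j$.

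\section{Setting and Assumptions}\label{sec:setting}

The following two assumptions describe the framework.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1}\textbf{(Kernels)} The functions $\rho_j:\R^3\to[0,\infty)$ and $\nu_j:\R^3\to\R^3$ have $L^1$-norm at most $1$, and $\int_{|h|>r}(\rho_j+|\nu_j|)\dd h\to0$ for every $r>0$.
\item\label{A2}\textbf{(Coefficients)} The measurable functions $a_j(x,h)$ and $\kappa_j(x,h)$ are $\eps_jQ$-periodic in $x$, where $\eps_j\to0$. There is $\Lambda\ge1$ with $\Lambda^{-1}\le a_j\le\Lambda$ and $|\kappa_j|\le\Lambda$.
\end{enumerate}
Kernels $\rho\ge0$ and $\nu$ without an index are also assumed to have $L^1$-norm at most $1$. The two conditions that turn out to be sharp are these.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1}\textbf{(Non-degeneracy)} $\lim_{R\to\infty}\liminf_{j\to\infty}\inf_{|k|\ge R}\psi_{\rho_j}(k)=\infty$.
\item\label{K2}\textbf{(Compatibility)} $\limsup_{j\to\infty}K(\rho_j,\nu_j)<\infty$.
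\end{enumerate}
We set $\Ecal_j(m):=+\infty$ if $\Fcal_j(m)=+\infty$. Both integrals in \eqref{eq:energies} converge absolutely if $m$ is Lipschitz. Under \ref{K2}, we shall see that $\Hcal_j(m)$ converges absolutely whenever $\Fcal_j(m)<\infty$. Here and below we discard finitely many indices when necessary.

\begin{remark}[On \ref{K1} and \ref{K2}]
If $\rho$ is radial, averaging over spheres gives
\[
\psi_\rho(k)\ge c\int\rho(h)\min\{|k|^2,|h|^{-2}\}\dd h.
\]
Hence \ref{K1} holds if the $\rho_j$ dominate radial kernels with masses bounded away from zero. This includes the fractional kernels $c(1-s_j)|h|^{-1-2s_j}\1_{B_1}$ with $s_j\uparrow1$. By the Cauchy--Schwarz inequality, $K(\rho,\nu)\le\norm{\nu/\rho^{1/2}}_{L^2}$. Therefore \ref{K1} and \ref{K2} follow from the hypotheses of \cite{DDG24}, and also from those of \cite{GHS25}.

The gain is visible already for $\rho=c\1_{B_1}$ and $|\nu|=c|h|^{-\theta}\1_{B_1}$. Here \eqref{eq:GHS} requires $\theta<3/2$, while $K(\rho,\nu)<\infty$ exactly for $\theta<2$ by Proposition~\ref{prop:criteria}.
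\end{remark}

\section{Preliminaries on kernels and cell problems}\label{sec:prelim}

For a finite non-negative Borel measure $\mu$ on $\R^3$ we define
\[
M_\mu(h)^2:=\int|e^{\ii k\cdot h}-1|^2\dd\mu(k),\qquad
\norm{\mu}_\rho^2:=\int(1+\psi_\rho)\dd\mu=\mu(\R^3)+\int\rho\,\frac{M_\mu^2}{|h|^2}\dd h .
\]
If $\mu'$ is obtained by moving the mass of $\mu$ over distances at most $\theta$, Minkowski's inequality gives
\begin{equation}\label{eq:move}
|M_{\mu'}(h)-M_\mu(h)|\le\theta\,|h|\,\mu(\R^3)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:spectral}
The number $K(\rho,\nu)$ is the least constant $K$ such that
\begin{equation}\label{eq:Kmu}
\int|\nu(h)|\frac{M_\mu(h)}{|h|}\dd h\le K\norm{\mu}_\rho\qquad\text{for all finite measures }\mu.
\end{equation}
In particular, $\int|\nu|\,\norm{D_hv}_\#\dd h\le K(\rho,\nu)(\norm{v}_\#+[v]_{\rho,\#})$ for periodic $v\in L^2_{\rm loc}(\R^3)$.
\end{lemma}
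\begin{proof}
For $\mu=|\mathsf Fu|^2\dd k$, inequality \eqref{eq:Kmu} is \eqref{eq:K}. This covers all absolutely continuous $\mu$, because symmetrizing $\mu$ does not change $M_\mu$. The general case follows by mollification and \eqref{eq:move}. For the last claim, give each frequency of $v$ the squared modulus of its Fourier coefficient as mass.
\end{proof}

\begin{lemma}\label{lem:cutoff}
Let $\varphi\in C_c^\infty(\Om)$, and let $u:\Om\to[-1,1]$ be measurable and extended by zero. Then
\[
R_h[u]:=D_h(\varphi u)-\1_{\Om_h}\varphi D_hu
\]
satisfies $\norm{R_h[u]}_{L^2(\R^3)}\le C_\varphi$, and it equals $u(\cdot+h)D_h\varphi$ if $|h|<\dist(\supp\varphi,\partial\Om)$. Moreover,
\begin{align*}
[\varphi u]_{\rho,\R^3}&\le C_\varphi(1+[u]_{\rho,\Om}),\\
\int|\nu|\,\norm{\varphi D_hu}_{L^2(\Om_h)}\dd h&\le C_\varphi(1+K(\rho,\nu))(1+[u]_{\rho,\Om}).
\end{align*}
\end{lemma}
\begin{proof}
For $|h|<\dist(\supp\varphi,\partial\Om)$ the formula is the product rule, and it implies the bound on $R_h[u]$. For the other $h$, both terms of $R_h[u]$ are bounded in $L^2$. This gives the estimate for $[\varphi u]_{\rho,\R^3}$, and the last estimate follows from \eqref{eq:K} applied to $\varphi u$.
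\end{proof}

We turn to the cell problems. If $F$ is $\eps_jQ$-periodic and $\varphi\in C^1_c(\R^3)$, then summing over cells yields
\begin{equation}\label{eq:average}
\Big|\int\varphi F\dd x-\fint F\int\varphi\dd x\Big|\le C_\varphi\,\eps_j\fint|F| .
\end{equation}
Likewise $\norm{F}_{L^2(B)}\le C\norm{F}_\#$ on a ball $B$, with $C$ independent of its center.

Let $X_j$ be the space of $\eps_jQ$-periodic $v\in L^2_{\rm loc}(\R^3)$ with mean zero and $[v]_{\rho_j,\#}<\infty$. For $F=F(x,h)$ periodic in $x$, put $\langle F\rangle:=\int\fint F\dd x\dd h$. Omitting the arguments $(x,h)$, we define
\[
W_j(b,q):=a_j\rho_j\,b^2+\kappa_j\,(q\cdot\nu_j)\,b\qquad(b\in\R,\ q\in\R^3)
\]
and, for $\zeta=(p,q)\in\R^3\times\R^3$,
\begin{equation}\label{eq:g}
g_j(\zeta):=\inf_{v\in X_j}\big\langle W_j(p\cdot\hat h+D_hv,q)\big\rangle .
\end{equation}

\begin{lemma}[Correctors]\label{lem:corrector}
Assume \ref{A1}, \ref{A2}, \ref{K1} and \ref{K2}. For large $j$, problem \eqref{eq:g} has a unique minimizer $\chi_j^\zeta$, which is linear in $\zeta$, and the $g_j$ are uniformly bounded quadratic forms. Set
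\[
G_j^\zeta:=p\cdot\hat h+D_h\chi_j^\zeta,\qquad\sigma_j^\zeta:=2a_j\rho_jG_j^\zeta+\kappa_j\,q\cdot\nu_j .
\]
Then:
\begin{enumerate}[label=(\roman*)]
\item $[\chi_j^\zeta]_{\rho_j,\#}+\int|\nu_j|\,\norm{D_h\chi_j^\zeta}_\#\dd h+\int\norm{\sigma_j^\zeta(\cdot,h)}_\#\dd h\le C|\zeta|$;
\item $\norm{\chi_j^\zeta}_\#\to0$, and $\int_{|h|>r}\norm{\sigma_j^\zeta(\cdot,h)}_\#\dd h\to0$ for every $r>0$;
\item $g_j(\zeta)=p\cdot\langle\sigma_j^\zeta\hat h\rangle-\langle a_j\rho_j|G_j^\zeta|^2\rangle$;
\item $\iint\sigma_j^\zeta D_hu\dd x\dd h=0$ for all compactly supported $u\in L^2(\R^3)$ with $[u]_{\rho_j,\R^3}<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \ref{K1}, $\gamma_j:=\inf_{|k|\ge2\pi/\eps_j}\psi_{\rho_j}(k)\to\infty$, and by Parseval's identity $\gamma_j\norm{v}_\#^2\le[v]^2_{\rho_j,\#}$ on $X_j$. So $X_j$ is a Hilbert space with norm $[\cdot]_{\rho_j,\#}$, and Lemma~\ref{lem:spectral} gives $\int|\nu_j|\norm{D_hv}_\#\dd h\le C[v]_{\rho_j,\#}$. The Lax--Milgram lemma now yields the first assertions, (i), and $\norm{\chi_j^\zeta}_\#\to0$. The rest of (ii) follows from \ref{A1}, as $\norm{G_j^\zeta(\cdot,h)}_\#$ is bounded on $\{|h|>r\}$.

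The Euler--Lagrange equation is $\langle\sigma_j^\zeta D_hv\rangle=0$ for $v\in X_j$. The choice $v=\chi_j^\zeta$ gives (iii). For (iv), take the locally finite sum $\sum_{n\in\Z^3}u(\cdot+\eps_jn)$ minus its mean, which lies in $X_j$. The integral in (iv) converges absolutely by the Cauchy--Schwarz inequality and \eqref{eq:K}.
\end{proof}

\section{Boundary layers and compactness}\label{sec:compact}

To use \eqref{eq:Kmu} near $\partial\Om$, we must compare the increments of a locally defined function with some $M_\mu$. Multiplying by a cut-off function produces an error of order $|h|$, which cannot be summed over the dyadic layers at the boundary. The point of the next lemma is that the error in the upper bound has order $|h|^2$.

\begin{lemma}\label{lem:local}
Let $X$ be a separable complex Hilbert space and let $w:B_4\to X$ be measurable with $|w|\le1$. There is a measure $\mu$ with $\mu(\R^3)\le C$ such that
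\[
\norm{\Delta_hw}_{L^2(B_1)}-C|h|\le M_\mu(h)\le2\norm{\Delta_hw}_{L^2(B_3)}+C|h|^2\qquad\text{for }|h|\le1,
\]
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Fix a real $\phi\in C_c^\infty(B_1)$ with $\norm{\phi}_{L^2}=1$. For $x\in B_3$ let $U_k(x):=\mathsf F[\phi(\cdot-x)w](k)$, and set
\[
c_k:=\norm{U_k}_{L^2(B_2)},\qquad b_k:=\norm{U_k}_{H^2(B_3)},\qquad E_k:=\norm{U_k(\cdot+h)-e^{-\ii k\cdot h}U_k}_{L^2(B_2)}.
\]
We have $e^{\ii k\cdot h}U_k(x+h)-U_k(x)=\mathsf F[\phi(\cdot-x)\Delta_hw](k)$. Plancherel's theorem therefore gives
\begin{equation}\label{eq:planch}
\int b_k^2\dd k\le C,\qquad\norm{\Delta_hw}^2_{L^2(B_1)}\le\int E_k^2\dd k\le\norm{\Delta_hw}^2_{L^2(B_3)}.
\end{equation}
Define $\beta_k:=c_k^{-2}(\nabla U_k,U_k)_{L^2(B_2)}\in\mathbb C^3$, with $\beta_k:=0$ if $c_k=0$; the inner product is linear in its first entry. The interpolation inequality $\norm{\nabla U}_{L^2}^2\le C\norm{U}_{L^2}\norm{U}_{H^2}$ on $B_2$ extends to $X$-valued functions by summing over a basis. Hence
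\begin{equation}\label{eq:beta}
c_k|\beta_k|\le b_k,\qquad c_k|\beta_k|^2\le Cb_k .
\end{equation}
Let $\mu$ be the image of $c_k^2\dd k$ under the map $k\mapsto k^*:=k+\operatorname{Im}\beta_k$. It does not depend on $h$, and $\mu(\R^3)\le C$.

By Taylor's formula, $\norm{\Delta_hU_k-h\cdot\nabla U_k}_{L^2(B_2)}\le C|h|^2b_k$. Taking the inner product with $U_k/c_k$ when $c_k\neq0$, we find
\[
c_k\,|1+h\cdot\beta_k-e^{-\ii k\cdot h}|\le E_k+C|h|^2b_k .
\]
For $z,\omega\in\mathbb C$ with $|\omega|=1$ one has
\[
|e^{\ii\operatorname{Im}z}-\omega|\le2|1+z-\omega|+2|z|^2 .
\]
This is trivial for $|z|>1$. For $|z|\le1$ it holds because $|e^z-1-z|\le|z|^2$ and $e^{\ii\operatorname{Im}z}$ is the point of the unit circle closest to $e^z$. With $z=h\cdot\beta_k$ and \eqref{eq:beta}, we obtain
\[
c_k|e^{\ii k^*\cdot h}-1|\le2E_k+C|h|^2b_k .
\]
In the other direction, again by \eqref{eq:beta},
\[
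E_k\le c_k|e^{\ii k\cdot h}-1|+|h|b_k\le c_k|e^{\ii k^*\cdot h}-1|+2|h|b_k .
\]
It remains to take norms in $L^2(\mathrm dk)$ and to use \eqref{eq:planch}.
\end{proof}

We now sum over layers. We apply Lemma~\ref{lem:local} to a bounded function of $u$ that magnifies small increments, with a magnification that grows towards the boundary.

\begin{lemma}\label{lem:layers}
Let $|\cdot|_*$ be a norm on $\R^3$ induced by an inner product, and let $\alpha>0$ and $\ell\in(0,1]$. For each $\tau\in\{\ell,\ell/2,\ell/4,\dots\}$ let $E_\tau$ be a measurable set such that $E_\tau+\{|y|_*<\tau\}$ is contained in $\Om$ and has measure at most $\alpha\tau$. Then for every measurable $u:\Om\to[-1,1]$ there is a measure $\mu$ with $\mu(\R^3)\le C\alpha\ell^2$ such that, for all $h$ and $\tau$,
\begin{align}
M_\mu(h)^2&\le C\ell^{1/2}\norm{\Delta_hu}_{L^2(\Om_h)}^2+C\alpha\min\{|h|_*,\ell\}^2,\label{eq:La}\\
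\norm{\Delta_hu}_{L^1(E_\tau\cap\Om_h)}&\le C\tau^{-1}M_\mu(h)^2+C\alpha^{1/2}\tau^{1/4}M_\mu(h),\label{eq:Lb}\\
\sum_\tau\norm{\Delta_hu}_{L^1(E_\tau\cap\Om_h)}&\le C\alpha^{1/2}M_\mu(h).\label{eq:Lc}
\end{align}
The constant $C$ is absolute.
\end{lemma}
\begin{proof}
Let $X$ be the $L^2$-space of the standard Gaussian measure on $\R$, and let $\Phi(b)\in X$ be the function $\theta\mapsto e^{\ii b\theta}$. Then $|\Phi|=1$ and $|\Phi(b)-\Phi(b')|^2=2-2e^{-(b-b')^2/2}$. Since $|\Delta_hu|\le2$, the function $w_\tau:=\Phi(\tau^{-1/4}u)$ satisfies
\begin{equation}\label{eq:w}
|\Delta_hw_\tau|\le\tau^{-1/4}|\Delta_hu|,\qquad|\Delta_hu|\le C|\Delta_hw_\tau|^2+C\tau^{1/4}|\Delta_hw_\tau| .
\end{equation}

Fix $\tau$ and a linear map $S$ with $|Sy|_*=\tau|y|/4$. Choose a maximal family of points $x_i\in E_\tau$ with mutual $|\cdot|_*$-distances at least $\tau/4$. The sets $x_i+SB_1$ cover $E_\tau$. The sets $x_i+SB_4$ lie in $\Om$ and have bounded overlap, so their measures add up to at most $C\alpha\tau$. Let $\mu^i$ be the measure that Lemma~\ref{lem:local} assigns to $w_\tau(x_i+S\,\cdot)$, and let $\mu_\tau$ be the image of $|\det S|\sum_i\mu^i$ under $S^{-\top}$. Then $\mu_\tau(\R^3)\le C\alpha\tau$, and
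\begin{align}
M_{\mu_\tau}(h)^2&\le C\norm{\Delta_hw_\tau}^2_{L^2(\Om_h)}+C\alpha\tau\min\{1,|h|_*/\tau\}^4,\label{eq:up}\\
\norm{\Delta_hw_\tau}^2_{L^2(E_\tau\cap\Om_h)}&\le2M_{\mu_\tau}(h)^2+C\alpha\tau\min\{1,|h|_*/\tau\}^2.\label{eq:low}
\end{align}
Indeed, this is Lemma~\ref{lem:local} if $|h|_*\le\tau/4$, and otherwise both left-hand sides are at most $C\alpha\tau$.

Let $\mu_0$ be the Gaussian measure with characteristic function $\alpha\ell^2e^{-|h|_*^2/\ell^2}$, so that $M_{\mu_0}(h)^2$ is comparable to $\alpha\min\{|h|_*,\ell\}^2$. We take $\mu:=\mu_0+\sum_\tau\tau\mu_\tau$. Its mass is at most $C\alpha\ell^2$, and \eqref{eq:La} follows from \eqref{eq:w}, \eqref{eq:up} and
\[
\sum_\tau\tau^2\min\{1,|h|_*/\tau\}^4\le C\min\{|h|_*,\ell\}^2 .
\]
By \eqref{eq:low} we have $\tau\norm{\Delta_hw_\tau}^2_{L^2(E_\tau\cap\Om_h)}\le CM_\mu(h)^2$. Together with \eqref{eq:w} and $|E_\tau|\le\alpha\tau$, this gives \eqref{eq:Lb}. To obtain \eqref{eq:Lc}, sum \eqref{eq:Lb} over $\tau>\alpha^{-1/2}M_\mu(h)$, and use the trivial bound $2\alpha\tau$ for the remaining $\tau$.
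\end{proof}

\begin{proposition}[Boundary-layer estimate]\label{prop:boundary}
For every $\eta>0$ there is $t>0$, depending only on $\Om$ and $\eta$, such that
\[
\int|\nu(h)|\,\norm{D_hu}_{L^1(\Om^t\cap\Om_h)}\dd h\le\eta\,\big(1+K(\rho,\nu)\big)\big(\norm{u}_{L^\infty(\Om)}+[u]_{\rho,\Om}\big)
\]
for all $u\in L^\infty(\Om)$ and all kernels $\rho\ge0$, $\nu$ with $L^1$-norm at most $1$.
\end{proposition}
\begin{proof}
We may assume $\eta<1$, $|u|\le1$, $[u]_{\rho,\Om}\le1$ and $K:=K(\rho,\nu)<\infty$. In this proof $C$ depends only on $\Om$.

We work in a boundary chart with Cartesian coordinates $x=(x',x_3)$. It consists of an open disc $V\subset\R^2$, an $L$-Lipschitz function $\gamma:\R^2\to\R$ with $L\ge1$, and a number $r_0\in(0,1)$ with the following property. If
\[
H(x):=x_3-\gamma(x'),\qquad\Sigma(t):=\{x:x'\in V,\ 0<H(x)\le t\},
\]
then a point within distance $r_0$ of $\Sigma(r_0)$ belongs to $\Om$ if and only if $H>0$ there. There are finitely many charts whose sets $\Sigma(2Lt)$ cover $\Om^t$ for all small $t$. So it suffices to prove the bound $C\eta(1+K)$ with $\Sigma(t)$ in place of $\Om^t$.

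\smallskip
\textit{Step 1: A bound without smallness.} We apply Lemma~\ref{lem:layers} with $|y|_*=4L|y|$, $\ell=r_0$ and $E_\tau=\Sigma(\tau)\setminus\Sigma(\tau/2)$. If $x\in E_\tau$ and $|y|_*<\tau$, then $0<H(x+y)<2\tau$, so we can take $\alpha=C$. By \eqref{eq:La}, the resulting measure has $\norm{\mu}_\rho\le C$. Set $M(h):=M_\mu(h)+|h|$. From \eqref{eq:Kmu} and \eqref{eq:Lb} we get
\begin{gather}
\int|\nu(h)|\frac{M(h)}{|h|}\dd h\le C(1+K),\label{eq:M}\\
\int_{\Om_h\cap\Sigma(t_2)\setminus\Sigma(t_1)}|\Delta_hu|\dd x\le C\frac{M(h)^2}{t_1}+Ct_2^{1/4}M(h)\qquad(0<t_1<t_2\le r_0).\label{eq:band}
\end{gather}

\textit{Step 2: Depths at which $u$ is controlled only tangentially.} By the theorems of Rademacher and Egorov, there are disjoint compact sets $F_1,\dots,F_N\subset V$ with $|V\setminus\bigcup_lF_l|\le\eta^2$, vectors $n_l=(n_l',1)$ with $|n_l'|\le L$, and $r>0$ such that
\begin{equation}\label{eq:flat}
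|H(x+y)-H(x)-n_l\cdot y|\le\eta|y'|\qquad\text{if }x'\in F_l\text{ and }|y'|\le r.
\end{equation}
We decrease $r$ so that $r\le\min\{r_0,\eta^4/N^2\}$ and the $r$-neighborhoods $O_l$ of the $F_l$ are disjoint subsets of $V$. These objects depend only on $\Om$ and $\eta$. Now define
\begin{gather*}
Z_l:=\big\{z\ne0:\ |n_l\cdot z|\ge2\eta|z|,\ \norm{D_zu}_{L^2(\Om_z)}\le1/\eta\big\},\\
r_l:=\min\Big\{\frac rL,\ \inf_{z\in Z_l}|z|\Big\},\qquad\Sigma_l:=\{x\in\Sigma(\eta r_l):x'\in F_l\},
\end{gather*}
where $\inf\emptyset=\infty$. If $r_l=0$, then $\Sigma_l$ is empty. Otherwise we apply Lemma~\ref{lem:layers} with
\[
|y|_*=4\big(\eta^2|y'|^2+(n_l\cdot y)^2\big)^{1/2},\qquad\ell=\eta r_l,\qquad E_\tau=\{x:x'\in F_l,\ \tau/2<H(x)\le\tau\}.
\]
If $x\in E_\tau$ and $|y|_*<\tau$, then $|y|<r$, and $0<H(x+y)<2\tau$ by \eqref{eq:flat}. So we can take $\alpha=2|O_l|$.

We have $\min\{|z|_*,\ell\}\le C\eta|z|$ if $|z|\ge r_l$ or if $|n_l\cdot z|<2\eta|z|$. Every other $z\neq0$ satisfies $\norm{D_zu}_{L^2(\Om_z)}>1/\eta$, by the definition of $r_l$. By Chebyshev's inequality, the integral of $\rho$ over these $z$ is at most $\eta^2$. Since always $|z|_*\le C|z|$, we conclude that
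\[
\int\rho(z)\frac{\min\{|z|_*,\ell\}^2}{|z|^2}\dd z\le C\eta^2 .
\]
By \eqref{eq:La}, the resulting measure $\mu_l$ thus has $\norm{\mu_l}_\rho\le C(r^{1/4}+\eta|O_l|^{1/2})$. Hence \eqref{eq:Lc} and \eqref{eq:Kmu} give
\begin{equation}\label{eq:step2}
\sum_l\int|\nu|\,\norm{D_hu}_{L^1(\Sigma_l\cap\Om_h)}\dd h\le CK\sum_l\big(r^{1/4}|O_l|^{1/2}+\eta|O_l|\big)\le CK\eta .
\end{equation}

\textit{Step 3: Depths at which a transversal direction is available.} Fix $h\ne0$, write $M=M(h)$, and let $Y:=\Om_h\cap\Sigma(t)\setminus\bigcup_l\Sigma_l$. In view of \eqref{eq:M} and \eqref{eq:step2}, it remains to prove that
\begin{equation}\label{eq:step3}
\int_Y|\Delta_hu|\dd x\le C\eta M
\end{equation}
if $t$ is small in terms of $\Om$, $\eta$, $N$ and $r$.

This is trivial if $M\ge t/\eta$. Assume therefore $M<t/\eta$, so that $M$, and with it $|h|\le M$, is as small as we wish. By \eqref{eq:band}, the points of $Y$ with $H>M/\eta$ contribute at most $C(\eta+t^{1/4})M$. The points with $H\le M/\eta$ and $x'\notin\bigcup_lF_l$ form a set of measure at most $\eta M$. Since $H(x+h)>0$ on $Y$, the points with $H(x+h)\le2\eta M$ form a set of measure at most $C\eta M$. All other points lie in one of the sets
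\[
Y_l:=\{x\in Y:\ x'\in F_l,\ \eta r_l<H(x)\le M/\eta,\ H(x+h)>2\eta M\}.
\]

Suppose that $Y_l\ne\emptyset$. Then $r_l<M/\eta^2<r/L$, so there is $z\in Z_l$ with $|z|<M/\eta^2$. As $Z_l=-Z_l$, we may assume $n_l\cdot z\ge2\eta|z|$. Let $\Theta:=N/\eta^2$, and choose an integer $I$ with $\Theta M\le I|z|\le2\Theta M$. For small $t$ we have $3\Theta M<r$. Then \eqref{eq:flat} shows, for $x\in Y_l$ and $0\le i\le I$, that
\[
H(x+iz)\ge H(x)+\eta i|z|,\qquad H(x+h+iz)\ge H(x+h)-2\eta|h|>0 .
\]
Thus both chains of points stay in $\Om$, and $Y_l+Iz\subset\Om_h\cap\Sigma(C\Theta M)\setminus\Sigma(\eta\Theta M)$. We telescope along the chains and use \eqref{eq:band} and $|Y_l|\le CM/\eta$ to find
\[
\int_{Y_l}|\Delta_hu|\dd x\le\int_{Y_l+Iz}|\Delta_hu|\dd x+2I|z|\,|Y_l|^{1/2}\norm{D_zu}_{L^2(\Om_z)}\le\frac{C\eta M}{N}+C_{\eta,N}M^{5/4}.
\]
Summing over $l$ and recalling that $M<t/\eta$, we obtain \eqref{eq:step3} for small $t$.
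\end{proof}

With this estimate, compactness follows by a standard Fourier argument.

\begin{theorem}[Equi-coercivity]\label{th:compact}
Assume \ref{A1}, \ref{A2} and \ref{K2}. For large $j$ and all $m\in L^2(\Om;\S^2)$ with $\Fcal_j(m)<\infty$, the integral $\Hcal_j(m)$ converges absolutely and
\begin{equation}\label{eq:coercive}
\Ecal_j(m)\ge c\,[m]^2_{\rho_j,\Om}-C .
\end{equation}
If also \ref{K1} holds, then every sequence with $\sup_j\Ecal_j(m_j)<\infty$ has a subsequence converging in $L^2$ to a map in $H^1(\Om;\S^2)$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:cutoff} and Proposition~\ref{prop:boundary}, applied to the components of $m$, give
\[
\int|\nu_j|\,\norm{D_hm}_{L^1(\Om_h)}\dd h\le C(1+[m]_{\rho_j,\Om}).
\]
Since $m(\cdot+h)\times m=\Delta_hm\times m$, the first part follows.

Let $u_j$ be a component of $m_j$ and let $\varphi\in C_c^\infty(\Om)$. By \eqref{eq:coercive} and Lemma~\ref{lem:cutoff}, $\int\psi_{\rho_j}|\mathsf F(\varphi u_j)|^2\dd k\le C_\varphi$. By \ref{K1}, $\limsup_j\int_{|k|>R}|\mathsf F(\varphi u_j)|^2\dd k$ tends to $0$ as $R\to\infty$. So $(\varphi u_j)_j$ is precompact in $L^2$ by the Kolmogorov--Riesz theorem. As $|u_j|\le1$, a subsequence of $(u_j)_j$ converges in $L^2(\Om)$ to some $u$.

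The matrices $P_j:=\int\rho_j\,\hat h\otimes\hat h\dd h$ satisfy $P_jk\cdot k\ge\psi_{\rho_j}(k)$. By \ref{K1}, a subsequence converges to a positive definite matrix $P$. For small $r>0$ depending on $\varphi$, we move the difference quotient onto $u_j$ and obtain
\[
\Big|P\int_\Om u\nabla\varphi\dd x\Big|=\lim_j\Big|\int_{B_r}\rho_j\hat h\int_\Om u_jD_h\varphi\dd x\dd h\Big|\le\sup_j\,[u_j]_{\rho_j,\Om}\,\norm{\varphi}_{L^2}.
\]
Hence $u\in H^1(\Om)$.
\end{proof}

\section{\texorpdfstring{$\Gamma$-convergence of $\Ecal_j$}{Gamma-convergence}}\label{sec:gamma}

For $(s,A)\in\mathbf T\S^2$, the tangential cell density of $\Ecal_j$ is
\begin{equation}\label{eq:f}
f_j(s,A):=\inf_{v\in X_j^3,\ v\cdot s=0}\Big\langle a_j\rho_j|A\hat h+D_hv|^2+\kappa_j(A\hat h+D_hv)\cdot(s\times\nu_j)\Big\rangle .
\end{equation}
Given a density $f$ on $\mathbf T\S^2$, we define on $L^2(\Om;\S^2)$ the functional
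\[
\Ecal^f(m):=\begin{cases}\displaystyle\int_\Om f(m,\nabla m)\dd x&\text{if }m\in H^1(\Om;\S^2),\\+\infty&\text{otherwise.}\end{cases}
\]

\begin{theorem}[$\Gamma$-convergence and sharpness]\label{th:main}
Let the kernels satisfy \ref{A1}.
\begin{enumerate}[label=(\roman*)]
\item Assume \ref{K1} and \ref{K2}, and let the periods and coefficients satisfy \ref{A2}. Then $(\Ecal_j)_j$ $\Gamma$-converges in $L^2(\Om;\S^2)$ if and only if $(f_j)_j$ converges pointwise on $\mathbf T\S^2$ to some $f$. In that case the $\Gamma$-limit is $\Ecal^f$. Convergence always holds along a subsequence.
\item If \ref{K1} fails, then for $a_j=1$ and $\kappa_j=0$ there are smooth maps $m_j$, defined along a subsequence, with bounded energies and no $L^2$-convergent subsequence.
\item If \ref{K2} fails, then there are periods and coefficients satisfying \ref{A2}, with $a_j=1$, and smooth maps $m_j$ converging in $L^2(\Om;\S^2)$ to a constant, such that $\liminf_j\Ecal_j(m_j)=-\infty$.
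\end{enumerate}
\end{theorem}

We first reduce \eqref{eq:f} to scalar problems. Similar decompositions appear in \cite{DaD20,GHS25}.

\begin{proposition}[Structure of the densities]\label{prop:structure}
In the setting of Theorem~\ref{th:main}\,(i),
\begin{equation}\label{eq:fg}
f_j(s,A)=\sum_{i=1}^3g_j(A^\top e_i,\,e_i\times s).
\end{equation}
If $g_j(p,q)=T_jp\cdot p+\sum_lp_l\,d_{j,l}\cdot q-N_jq\cdot q$ with symmetric matrices $T_j$ and $N_j$, then
\begin{equation}\label{eq:form}
f_j(s,A)=(AT_j):A+\sum_{l=1}^3s\cdot(d_{j,l}\times Ae_l)+N_js\cdot s-\operatorname{tr}N_j .
\end{equation}
\end{proposition}
\begin{proof}
Both $A\hat h$ and $s\times\nu_j$ lie in $T_s\S^2$, so projecting $v$ onto $T_s\S^2$ does not increase the integrand in \eqref{eq:f}. We may thus drop the constraint $v\cdot s=0$. The problem then splits into components, because $e_i\cdot(s\times\nu_j)=(e_i\times s)\cdot\nu_j$. This proves \eqref{eq:fg}. Formula \eqref{eq:form} follows by expanding and using $\sum_i(e_i\times s)\otimes(e_i\times s)=\mathrm{Id}-s\otimes s$.
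\end{proof}

The same splitting applies to the energies. We have
\begin{equation}\label{eq:I}
\Ecal_j(m)=\sum_{i=1}^3I_j(m\cdot e_i,\,e_i\times m),\qquad I_j(u,q):=\int\!\!\int_{\Om_h}W_j(D_hu(x),q(x))\dd x\dd h .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}\,(i)]
By Lemma~\ref{lem:corrector}, every subsequence of $(g_j)_j$ has a convergent subsequence. We first assume that $g_j\to g$, so that $f_j\to f$ by \eqref{eq:fg}, and prove $\Gamma$-convergence to $\Ecal^f$.

\smallskip
\textit{Liminf-inequality.} Let $m_j\to m$ in $L^2$. We may assume that the energies are bounded above. By Theorem~\ref{th:compact}, $[m_j]_{\rho_j,\Om}\le C$ and $m\in H^1$. Fix $i$, and write $u_j=m_j\cdot e_i$ and $q_j=e_i\times m_j$, with limits $u$ and $q$. Set $\zeta:=(\nabla u,q)$. By \eqref{eq:fg} and \eqref{eq:I}, it suffices to show that
\begin{equation}\label{eq:liminf}
\liminf_jI_j(u_j,q_j)\ge\int_\Om g(\zeta)\dd x .
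\end{equation}

Let $\varphi\in C_c^\infty(\Om)$ be non-negative and non-zero, and let $\bar\zeta=(\bar p,\bar q):=\int\varphi\zeta\dd x/\int\varphi\dd x$. We claim that
\begin{equation}\label{eq:localinf}
\liminf_j\int\!\!\int_{\Om_h}\varphi\,W_j(D_hu_j,\bar q)\dd x\dd h\ge g(\bar\zeta)\int\varphi\dd x .
\end{equation}
Write $G_j=G_j^{\bar\zeta}$ and $\sigma_j=\sigma_j^{\bar\zeta}$. By convexity,
\begin{equation}\label{eq:convex}
W_j(b,\bar q)\ge\sigma_jb-a_j\rho_jG_j^2\qquad\text{for all }b\in\R .
\end{equation}
Lemma~\ref{lem:corrector}\,(iv), applied to $\varphi u_j$, gives
\[
\int\!\!\int_{\Om_h}\varphi\,\sigma_jD_hu_j\dd x\dd h=-\iint\sigma_jR_h[u_j]\dd x\dd h .
\]
The functions $R_h[u_j]-u\nabla\varphi\cdot\hat h$ are supported in $\Om\cup(\Om-h)$. By Lemma~\ref{lem:cutoff}, their $L^2$-norms are bounded, and tend to $0$ as $j\to\infty$ and $h\to0$. By Lemma~\ref{lem:corrector}\,(i) and (ii), the right-hand side therefore equals
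\[
-\int_\Om u\nabla\varphi\cdot J_j\dd x+o(1),\qquad J_j(x):=\int\sigma_j(x,h)\hat h\dd h .
\]
The fields $J_j$ are periodic with $\norm{J_j}_\#\le C$, so $J_j-\langle\sigma_j\hat h\rangle\rightharpoonup0$ in $L^2(\Om)$ by \eqref{eq:average}. After an integration by parts, the last expression becomes $\bar p\cdot\langle\sigma_j\hat h\rangle\int\varphi\dd x+o(1)$. Again by \eqref{eq:average},
\[
\int\!\!\int_{\Om_h}\varphi\,a_j\rho_jG_j^2\dd x\dd h\le\langle a_j\rho_jG_j^2\rangle\int\varphi\dd x+o(1).
\]
Now \eqref{eq:localinf} follows from \eqref{eq:convex} and Lemma~\ref{lem:corrector}\,(iii).

Given $\eta>0$, take $t\le\eta$ as in Proposition~\ref{prop:boundary}, and $\varphi_0\in C_c^\infty(\Om;[0,1])$ equal to $1$ on $\Om\setminus\Om^t$. Write $\varphi_0$ as a finite sum of non-negative, non-zero test functions $\varphi_l$, with corresponding averages $\bar\zeta_l=(\bar p_l,\bar q_l)$. The quantity
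\[
\omega^2:=\sum_l\int\varphi_l|\zeta-\bar\zeta_l|^2\dd x
\]
tends to $0$ with the diameters of the supports. This is clear for continuous $\zeta$ and follows in general by density.

In the part of $I_j$ weighted by $1-\varphi_0$, we drop the symmetric term and use Proposition~\ref{prop:boundary}. In the part weighted by $\varphi_l$, we replace $q_j$ by $\bar q_l$ and estimate the error with Lemma~\ref{lem:cutoff}, for a cut-off function equal to $1$ on $\supp\varphi_0$. This gives
\[
I_j(u_j,q_j)\ge\sum_l\int\!\!\int_{\Om_h}\varphi_lW_j(D_hu_j,\bar q_l)\dd x\dd h-C\eta-C_{\varphi_0}\Big(\sum_l\int\varphi_l|q_j-\bar q_l|^2\dd x\Big)^{1/2}.
\]
Since $g$ is a quadratic form, \eqref{eq:localinf} yields
\[
\liminf_jI_j(u_j,q_j)\ge\int\varphi_0\,g(\zeta)\dd x-C\omega^2-C\eta-C_{\varphi_0}\omega .
\]
Letting $\omega\to0$ and then $\eta\to0$ proves \eqref{eq:liminf}.

\smallskip
\textit{Recovery sequence.} Let $m\in H^1(\Om;\S^2)$, extended to a map in $H^1(\R^3;\R^3)$, and let $\eta\in(0,1)$. Fix $i$ and define $u$, $q$ and $\zeta$ as above. Choose $\tilde\zeta=(\tilde p,\tilde q)\in C_c^\infty(\Om;\R^6)$ with $\norm{\tilde\zeta-\zeta}_{L^2(\Om)}\le\eta$. With the canonical basis $(e_l)_l$ of $\R^6$, set
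\[
v_{j,i}:=\sum_{l=1}^6\tilde\zeta_l\,\chi_j^{e_l},\qquad\tilde G_j(x,h):=\sum_{l=1}^6\tilde\zeta_l(x)\,G_j^{e_l}(x,h).
\]
Then $v_{j,i}\to0$ in $L^2$. By \eqref{eq:average}, applied with the functions $\tilde\zeta_l\tilde\zeta_{l'}$, and Lemma~\ref{lem:corrector},
\begin{gather*}
\int\!\!\int_{\Om_h}W_j(\tilde G_j,\tilde q)\dd x\dd h\to\int_\Om g(\tilde\zeta)\dd x,\\
\limsup_j\int\big(\rho_j\norm{\tilde G_j(\cdot,h)}_{L^2}^2+|\nu_j|\,\norm{\tilde G_j(\cdot,h)}_{L^2}\big)\dd h\le C,
\end{gather*}
where $C$ does not depend on $\eta$. Here we used that $\supp\tilde\zeta\subset\Om_h$ for small $h$, and that the other $h$ are negligible by \ref{A1}. The difference
\[
D_h(u+v_{j,i})-\tilde G_j=D_hu-\tilde p\cdot\hat h+\sum_l\chi_j^{e_l}(\cdot+h)D_h\tilde\zeta_l
\]
is bounded in $L^2(\Om)$ uniformly in $j$ and $h$, and its norm is at most $2\eta$ for large $j$ and small $h$. Expanding $W_j$ and using the Cauchy--Schwarz inequality, we find $\limsup_jI_j(u+v_{j,i},q)\le\int_\Om g(\zeta)\dd x+C\eta$. With $v_j:=(v_{j,1},v_{j,2},v_{j,3})$, summation over $i$ gives
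\begin{equation}\label{eq:unconstrained}
\limsup_j\Big(\Fcal_j(m+v_j)+\int\!\!\int_{\Om_h}\kappa_j\nu_j\cdot\big(D_h(m+v_j)\times m\big)\dd x\dd h\Big)\le\Ecal^f(m)+C\eta .
\end{equation}
The same estimates show that $\Fcal_j(m+v_j)$ and $\int|\nu_j|\norm{D_hv_j}_{L^2(\Om)}\dd h$ are bounded.

It remains to restore the constraint. Choose $\theta_j\to0$ such that $E_j:=\{|v_j|>\theta_j\}$ has measure tending to $0$. Let $\bar v_j$ be the componentwise truncation of $v_j$ at $\pm\theta_j$, and set
\[
\tilde m_j:=m+\bar v_j,\qquad m_j:=\tilde m_j/|\tilde m_j| .
\]
Then $m_j\to m$ uniformly. In each component, $D_h\bar v_j=\vartheta D_hv_j$ with $\vartheta=\vartheta(x,h)\in[0,1]$, and $\vartheta=1$ outside $E_{j,h}:=E_j\cup(E_j-h)$. By convexity,
\[
|D_h\tilde m_j|^2\le|D_h(m+v_j)|^2+\1_{E_{j,h}}|D_hm|^2 .
\]
The family $(|D_hm|^2)_h$ is equi-integrable, as $|D_hm(x)|^2\le\int_0^1|\nabla m(x+\theta h)|^2\dd\theta$. Moreover $|D_hm_j|\le(1+C\theta_j)|D_h\tilde m_j|$ on $\Om_h$. Thus $\Fcal_j(m_j)\le\Fcal_j(m+v_j)+o(1)$.

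For the antisymmetric term, the identity $D_hm_j\times m_j=(D_h\tilde m_j\times\tilde m_j)/(|\tilde m_j(\cdot+h)||\tilde m_j|)$ implies
\[
|D_hm_j\times m_j-D_h(m+v_j)\times m|\le C\theta_j\big(|D_hm|+|D_hv_j|\big)+\1_{E_{j,h}}|D_hv_j|\quad\text{on }\Om_h.
\]
The integral of the right-hand side against $|\nu_j|$ is $O(\theta_j+|E_j|^{1/2})$. By \eqref{eq:unconstrained}, we obtain $\limsup_j\Ecal_j(m_j)\le\Ecal^f(m)+C\eta$. Since $\eta$ is arbitrary, the $\Gamma$-limsup inequality follows.

\smallskip
\textit{Conclusion.} If $f_j\to f$, then every subsequence of $(\Ecal_j)_j$ has a subsequence that $\Gamma$-converges to $\Ecal^f$, and so the whole sequence does.

Conversely, let $(\Ecal_j)_j$ $\Gamma$-converge, and let $f$ and $f'$ be two subsequential limits of $(f_j)_j$. Then $\Ecal^f=\Ecal^{f'}$, and $f-f'$ has the form \eqref{eq:form} with some coefficients $T$, $d_l$, $N$. Constant maps show that $Ns\cdot s-\operatorname{tr}N=0$ on $\S^2$. The helices $\cos(p\cdot x)s+\sin(p\cdot x)s'$, with $s,s'$ orthonormal, then give $Tp\cdot p+\sum_lp_l\,d_l\cdot(s'\times s)=0$ for all $p$. Hence $T=0$, $d_l=0$ and $f=f'$.
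\end{proof}

For the sharpness we use planar maps $m^v:=(\cos v,\sin v,0)$, which satisfy
\begin{equation}\label{eq:planar}
|D_hm^v|\le|D_hv|,\qquad D_hm^v\times m^v=-\frac{\sin\Delta_hv}{|h|}\,e_3 .
\end{equation}
To a finitely supported measure $\mu$ we associate the random trigonometric polynomial
\[
v_\mu(x):=\sum_k\mu(\{k\})^{1/2}\big(\gamma_k\cos(k\cdot x)+\gamma_k'\sin(k\cdot x)\big),
\]
where the $\gamma_k,\gamma_k'$ are independent standard Gaussians. Then $v_\mu(x)$ and $\Delta_hv_\mu(x)$ are centered Gaussians with variances $\mu(\R^3)$ and $M_\mu(h)^2$.

\begin{proof}[Proof of Theorem~\ref{th:main}\,(ii) and (iii)]
\textit{Part (ii).} Along a subsequence there are $k_j$ with $|k_j|\to\infty$ and $\psi_{\rho_j}(k_j)\le C$. The planar maps with phases $k_j\cdot x$ have energy at most $C|\Om|$ and converge weakly to $0$.

\smallskip
\textit{Part (iii).} Along a subsequence we can choose $\eps_j\to0$ with $K(\rho_j,\nu_j)>\eps_j^{-2}$. By Lemma~\ref{lem:spectral} and monotone convergence, there are compactly supported measures $\mu_j$ with
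\[
\norm{\mu_j}_{\rho_j}\le\eps_j,\qquad\int|\nu_j|\frac{M_{\mu_j}}{|h|}\dd h>\frac1{\eps_j}.
\]
We move their mass to nearest points of $(2\pi/\eps_j)\Z^3$, which by \eqref{eq:move} changes $M_{\mu_j}$ by at most $C|h|$. Fix $r>0$ such that $|\Om_h|\ge|\Om|/2$ for $h\in B_r$. We pass to a further subsequence and permute the target coordinates cyclically, so that the new measures satisfy
\[
\mu_j(\R^3)\le\eps_j^2,\qquad\norm{\mu_j}_{\rho_j}\le C,\qquad\int_{B_r}|\nu_j\cdot e_3|\frac{M_{\mu_j}}{|h|}\dd h\ge\frac1{3\eps_j}-C .
\]
The function $v=v_{\mu_j}$ is $\eps_jQ$-periodic. Taking $\kappa_j:=\operatorname{sign}((\nu_j\cdot e_3)\sin\Delta_hv)$, we get from \eqref{eq:planar}
\[
\Ecal_j(m^v)\le\Xi:=[v]^2_{\rho_j,\Om}-\int_{B_r}\int_{\Om_h}|\nu_j\cdot e_3|\frac{|\sin\Delta_hv|}{|h|}\dd x\dd h .
\]
The event $\mathcal A:=\{\norm{v}^2_{L^2(\Om)}\le\eps_j\}$ has probability at least $1-|\Om|\eps_j$. Since $M_{\mu_j}\le2\eps_j$, we have
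\[
\mathbb E\big[\1_{\mathcal A}|\sin\Delta_hv(x)|\big]\ge(c-C\eps_j^{1/2})M_{\mu_j}(h).
\]
Hence $\mathbb E[\1_{\mathcal A}\Xi]\le C-c/\eps_j<0$ for large $j$, and some realization in $\mathcal A$ has $\Xi\le C-c/\eps_j$. It provides $\kappa_j$ and $m_j:=m^v$, with $m_j\to e_1$. For the remaining indices take $\eps_j=1/j$, $\kappa_j=0$ and $m_j=e_1$.
\end{proof}

\section{Convolution kernels and different scales}\label{sec:conv}

We return to \eqref{eq:model}. Let $\rho\neq0$, let $a,\kappa\in L^\infty(\R^3\times\R^3)$ be $Q$-periodic in both arguments with $\essinf a>0$, and suppose that $\lambda_j:=\delta_j/\eps_j\to\lambda\in[0,\infty]$. If $\lambda=0$, we assume in addition that
\begin{equation}\label{eq:trace}
a(z,z+\lambda_j\xi)\to a^0(z,\xi)\quad\text{and}\quad\kappa(z,z+\lambda_j\xi)\to\kappa^0(z,\xi)\qquad\text{in }L^1_{\rm loc}(\R^6).
\end{equation}
For a $Q$-periodic function $v$ we define the following functions of $(\xi,y,z)\in\R^3\times Q\times Q$:
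\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
&\lambda=0&0<\lambda<\infty&\lambda=\infty\\\hline
a^\lambda&\ a^0(z,\xi)\ &\ a(z,z+\lambda\xi)\ &a(z,z+y)\\
\nabla^\lambda v&\nabla v(z)\hat\xi&D_{\lambda\xi}v(z)&\ (v(z+y)-v(z))/|\xi|
\end{array}
\]
The function $\kappa^\lambda$ is defined like $a^\lambda$. Let $X^\lambda$ be the space of $Q$-periodic functions with mean zero in $L^2_{\rm loc}$ (in $H^1_{\rm loc}$ if $\lambda=0$) for which $\rho^{1/2}\nabla^\lambda v$ is square integrable, with the corresponding norm. We set
\[
f^\lambda(s,A):=\inf_{\substack{v\in(X^\lambda)^3\\v\cdot s=0}}\int_{\R^3}\int_Q\int_Qa^\lambda\rho(\xi)|A\hat\xi+\nabla^\lambda v|^2+\kappa^\lambda(A\hat\xi+\nabla^\lambda v)\cdot(s\times\nu(\xi))\dd z\dd y\dd\xi .
\]
For $0<\lambda<\infty$ this is the density of \cite{GHS25}.

\begin{theorem}[Convolution kernels]\label{th:conv}
\leavevmode
\begin{enumerate}[label=(\roman*)]
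\item If $K(\rho,\nu)<\infty$, then $(\Ecal_j)_j$ is equi-coercive and $\Gamma$-converges in $L^2(\Om;\S^2)$ to $\Ecal^{f^\lambda}$.
\item If $K(\rho,\nu)=\infty$, then there is a coefficient $\kappa$ such that, for $\delta_j=\eps_j$ and every $a$, the $\Gamma$-limit of $(\Ecal_j)_j$ at some constant map is $-\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}[The extreme regimes]
Condition \eqref{eq:trace} holds for continuous coefficients. It also holds for multiphase coefficients $b(\chi(z),\chi(z'))$, with $b$ continuous and $\chi$ bounded, measurable and periodic. Some such condition is needed. Indeed, let $\kappa=0$, let $\lambda_j\to0$ rapidly, and take $a(z,z')=b(\dist(z'-z,\Z^3))$, where $1\le b\le2$ equals $1$ and $2$ alternately on the intervals $(\lambda_j/j,j\lambda_j)$. The correctors vanish by Jensen's inequality, and $(f_j)_j$ has two limit points. By Theorem~\ref{th:main}, which does not require \eqref{eq:trace}, there is no $\Gamma$-limit.

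For $\lambda=\infty$, the minimizer is $v=0$ if $\int\rho|\xi|^{-2}\dd\xi=\infty$, or if $\rho$ is even and $\nu$ is odd. In these cases $a$ and $\kappa$ are simply replaced by their means.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
\textit{Part (i).} We have $\psi_{\rho_j}(k)=\delta_j^{-2}\psi_\rho(\delta_jk)$, so Lemma~\ref{lem:fixed}\,(i) gives \ref{K1}. The inequality in Lemma~\ref{lem:fixed}\,(ii) with $r=\infty$ is invariant under the rescaling of both kernels, and gives \ref{K2}. As in Proposition~\ref{prop:structure}, $f^\lambda$ splits into scalar problems $g^\lambda$. By Theorems~\ref{th:compact} and~\ref{th:main}, it suffices to prove $g_j(p,q)\to g^\lambda(p,q)$, and we may pass to subsequences in doing so.

After rescaling, $g_j(p,q)$ is the minimum of
\begin{equation}\label{eq:rescaled}
\int\!\!\int_Qa(z,z+\lambda_j\xi)\rho(\xi)G^2+\kappa(z,z+\lambda_j\xi)(q\cdot\nu(\xi))G\dd z\dd\xi,\qquad G=p\cdot\hat\xi+D_{\lambda_j\xi}v,
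\end{equation}
over $v\in X^{\lambda_j}$. If $\lambda<\infty$, we put $\xi_j:=\xi$ and $w:=v$. If $\lambda=\infty$, we use the unfolding of \cite{CDG02} and put
\[
\xi_j:=(\lfloor\lambda_j\xi\rfloor+y)/\lambda_j,\qquad w:=v/\lambda_j .
\]
Then $a(z,z+\lambda_j\xi_j)=a(z,z+y)$ and $D_{\lambda_j\xi_j}v=\Delta_yw/|\xi_j|$. In both cases, every $F\in L^1(\R^3)$ satisfies
\begin{equation}\label{eq:unfold}
\int\!\!\int_QF(\xi_j)\dd y\dd\xi=\int F\dd\xi,\qquad F(\xi_j)\to F(\xi)\ \text{ in }L^1(\R^3\times Q).
\end{equation}
The identity is a change of variables, and the convergence follows from it by the density of $C_c(\R^3)$. We replace $\xi$ by $\xi_j$ in \eqref{eq:rescaled} and integrate over $y\in Q$. Along a subsequence, the kernels and coefficients then converge almost everywhere to $\rho$, $\nu$, $a^\lambda$ and $\kappa^\lambda$. For $\lambda<\infty$ this uses \eqref{eq:trace} or the continuity of dilations in $L^1_{\rm loc}$.

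For the upper bound, note that Fourier partial sums converge in the norm of $X^\lambda$, and that the limit cell functional is continuous in this norm. The continuity follows from Lemma~\ref{lem:fixed}\,(ii) if $0<\lambda<\infty$, and from the equivalence with the $H^1$-norm if $\lambda=0$. If $\lambda=\infty$, then either $X^\infty=\{0\}$, or both $\rho|\xi|^{-2}$ and $|\nu||\xi|^{-1}$ are integrable by Proposition~\ref{prop:criteria}\,(ii), and continuity is again clear. It thus suffices to test with a fixed trigonometric polynomial $w\in X^\lambda$. The integrands converge almost everywhere and are dominated by $F(\xi_j)$ for some $F\in L^1(\R^3)$. By \eqref{eq:unfold}, $\limsup_jg_j\le g^\lambda$.

For the lower bound, let $v_j$ minimize \eqref{eq:rescaled}, with corresponding $w_j$ and $G_j$. By Parseval's identity, $\norm{D_{\lambda_j\xi}v_j}_\#=M_{\mu_j}(\xi)/|\xi|$ for a discrete measure $\mu_j$, and $\int\psi_\rho\dd\mu_j\le C$ by Lemma~\ref{lem:corrector}. Lemma~\ref{lem:fixed} therefore gives
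\begin{equation}\label{eq:bounds}
\norm{w_j}_\#\le C,\qquad\norm{D_{\lambda_j\xi}v_j}_\#\le C\Big(1+\frac1{|\xi|}\Big),\qquad\int_{B_r}|\nu|\,\norm{D_{\lambda_j\xi}v_j}_\#\dd\xi\le C\omega(r).
\end{equation}
Along a subsequence, $w_j\rightharpoonup w$ in $L^2(Q)$. For almost every $(\xi,y)$, the functions $G_j$ of $z$ are bounded in $L^2(Q)$ and converge in the sense of distributions to $p\cdot\hat\xi+\nabla^\lambda w$. Hence they converge weakly, and $w\in H^1_{\rm loc}$ if $\lambda=0$.

Weak lower semicontinuity in $z$ and Fatou's lemma in $(\xi,y)$ give the liminf-inequality for the quadratic term, and show that $w\in X^\lambda$. In the linear term, the part where $|\xi_j|>r$ converges by \eqref{eq:unfold}, the second bound in \eqref{eq:bounds} and dominated convergence. The remaining part tends to $0$ with $r$, uniformly in $j$, by the third bound. Thus $\liminf_jg_j\ge g^\lambda$.

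\smallskip
\textit{Part (ii).} On the Banach space of bounded $\kappa$ that are $Q$-periodic in both arguments, consider the functionals
\[
L_{i,v}(\kappa):=\int_{B_{1/2}}\int_Q\kappa(z,z+\xi)\,(\nu(\xi)\cdot e_i)\,D_\xi v(z)\dd z\dd\xi,
\]
where $v$ is a $Q$-periodic trigonometric polynomial with $\norm{v}_\#^2+[v]^2_{\rho,\#}\le1$. The norm of $L_{i,v}$ is $\int_{B_{1/2}}|\nu\cdot e_i|\norm{D_\xi v}_{L^1(Q)}\dd\xi$.

Suppose that these norms were bounded. Inserting $v_\mu$ and taking expectations would give \eqref{eq:Kmu}, with a finite constant, for $\nu\1_{B_{1/2}}$ and all finitely supported measures on $2\pi\Z^3$. By \eqref{eq:move} and monotone convergence it would hold for all measures. With Proposition~\ref{prop:criteria}\,(i), this would contradict $K(\rho,\nu)=\infty$.

By the Banach--Steinhaus theorem, there are thus an index, say $i=3$, a coefficient $\kappa$ and polynomials $v_n$ as above with $L_{3,v_n}(\kappa)\to+\infty$. For fixed $n$, let $m_j$ be the planar map with phase $\eps_jv_n(\cdot/\eps_j)$. Then $m_j\to e_1$ uniformly. By \eqref{eq:planar}, periodic averaging in $x$ and dominated convergence in $\xi$,
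\[
\limsup_j\Ecal_j(m_j)\le|\Om|\big(C-L_{3,v_n}(\kappa)\big),
\]
with $C$ independent of $n$. It remains to let $n\to\infty$.
\end{proof}

\appendix
\section{Auxiliary computations}\label{app}

\begin{lemma}\label{lem:fixed}
Let $\rho\ne0$, and write $|\mu|_\rho^2:=\int\psi_\rho\dd\mu$.
\begin{enumerate}[label=(\roman*)]
\item We have $\psi_\rho(k)\ge c\min\{1,|k|^2\}$. Consequently, $M_\mu(h)\le C(1+|h|)|\mu|_\rho$.
\item If $K(\rho,\nu)<\infty$, there is a bounded function $\omega$ on $(0,\infty]$, with $\omega(r)\to0$ as $r\to0$, such that $\int_{B_r}|\nu|M_\mu|h|^{-1}\dd h\le\omega(r)|\mu|_\rho$ for all finite measures $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{Part (i).} We may restrict $\rho$ to an annulus on which it has positive mass. Then $\psi_\rho$ is continuous, and positive for $k\ne0$. It has a positive limit at infinity by the Riemann--Lebesgue lemma. Near the origin it equals $\int\rho\,(k\cdot\hat h)^2\dd h+o(|k|^2)$, and this quadratic form is positive definite. The second claim follows from $|e^{\ii k\cdot h}-1|^2\le(4+|h|^2)\min\{1,|k|^2\}$.

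\textit{Part (ii).} Split $\mu$ into its restrictions $\mu'$ to $B_1$ and $\mu''$ to the complement. By (i), $M_{\mu'}(h)\le C|h||\mu|_\rho$ and $\norm{\mu''}_\rho\le C|\mu|_\rho$. So we can take $\omega(r)=C\norm{\nu}_{L^1(B_r)}+CK(\rho,\nu\1_{B_r})$.

Suppose that $K(\rho,\nu\1_{B_r})>c>0$ for all $r$. Then there are disjoint annuli $A_n$ and measures $\mu_n$ with $\norm{\mu_n}_\rho\le1$ and $\int_{A_n}|\nu|M_{\mu_n}|h|^{-1}\dd h>c$. The measure $\mu=\sum_nn^{-2}\mu_n$ has $\norm{\mu}_\rho<\infty$ and $M_\mu\ge M_{\mu_n}/n$. The left-hand side of \eqref{eq:Kmu} is then at least $\sum_nc/n=\infty$, a contradiction.
\end{proof}

\begin{proposition}[Explicit criteria]\label{prop:criteria}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The constant $K$ is subadditive in $\nu$, and $K(\rho,\nu)\le2\int|\nu||h|^{-1}\dd h$.
\item If $\int\rho|h|^{-2}\dd h<\infty$, for instance if $\rho$ is bounded, then $K(\rho,\nu)<\infty$ if and only if $\int|\nu||h|^{-1}\dd h<\infty$.
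\item Let $\rho$ be comparable to $|h|^{\beta-3}$ on $B_1$, where $0<\beta<2$, and let $A_n:=B_{2^{-n}}\setminus B_{2^{-n-1}}$. Then $K(\rho,\nu)<\infty$ if and only if $\sum_{n\ge0}2^{\beta n}\norm{\nu}^2_{L^1(A_n)}<\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) follows from $\norm{\Delta_hu}_{L^2}\le2\norm{u}_{L^2}$. Let $\mathcal N_n$ be the centered Gaussian probability measure with covariance $4^n\mathrm{Id}$, so that $M_{\mathcal N_n}(h)^2=2-2e^{-4^n|h|^2/2}$. In (ii) the symbol $\psi_\rho$ is bounded, and necessity follows from \eqref{eq:Kmu} with $\mu=\mathcal N_n$ and $n\to\infty$.

In (iii), $1+\psi_\rho(k)$ is comparable to $1+|k|^{2-\beta}$. Therefore
\[
\sum_{n\ge0}2^{-\beta n}\sup_{h\in A_n}\frac{M_\mu(h)^2}{|h|^2}\le C\int\sum_{n\ge0}2^{-\beta n}\min\{4^n,|k|^2\}\dd\mu\le C\norm{\mu}_\rho^2 ,
\]
and sufficiency follows from the Cauchy--Schwarz inequality and (i). Conversely, for $(t_n)_n\in\ell^2$ let $\mu=\sum_nt_n^22^{(\beta-2)n}\mathcal N_n$. Then $\norm{\mu}_\rho^2\le C\sum_nt_n^2$, and $M_\mu(h)/|h|\ge c|t_n|2^{\beta n/2}$ on $A_n$. So \eqref{eq:Kmu} and duality in $\ell^2$ give necessity.
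\end{proof}

\end{document}
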